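\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark} \newtheorem*{remark}{Remark}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\EE}{\mathbf{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\rough}{\mathbf{1}_{\mathrm{r}}}
\newcommand{\Sel}{\mathrm{Sel}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}
\numberwithin{equation}{section}

\title[A local limit theorem for the Tamagawa ratio]{A local limit theorem for the Tamagawa ratio of elliptic curves with a two-torsion point}
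\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Klagsbrun and Lemke Oliver proved a central limit theorem for the logarithmic Tamagawa ratio $t$ of the curves $y^2=x^3+Ax^2+Bx$. We determine how often each individual value of $t$ occurs. In the boxes $|A|\le X$, $|B|\le X^\theta$ with $5/6<\theta\le 2$, which include the ordering by height, we obtain an asymptotic formula for the number of curves with $t=k$, uniformly for $k=O(\log\log X)$, and for every real moment of the Tamagawa ratio. For all $0<\theta\le2$, including the original case $\theta=1/2$, we find the order of magnitude of this number and the exact rate of convergence to the normal law.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Bhargava and Shankar \cite{BS} proved that the $2$-Selmer groups of elliptic curves over $\Q$ have average size $3$. Among curves with a rational point of order two the average is infinite. Klagsbrun and Lemke Oliver \cite{KLO} traced this to an invariant built from local data, which they showed to be normally distributed. A central limit theorem does not say how often the invariant takes a prescribed value, and that is the question we take up here.

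Put $D=A^2-4B$. If $BD\neq0$, there is an isogeny $\phi$ of degree two from $E\colon y^2=x^3+Ax^2+Bx$ to $E'\colon y^2=x^3-2Ax^2+Dx$. Its {\bf Tamagawa ratio} is
\[
\mathcal T(E/E')=\frac{|\Sel_\phi(E/\Q)|}{|\Sel_{\hat\phi}(E'/\Q)|}=2^{t(A,B)}.
\]
Call $(A,B)$ \emph{minimal at $p$} unless $p^2\mid A$ and $p^4\mid B$. For fixed $0<\theta\le2$, let
\[
\cE_\theta(X)=\{(A,B)\in\Z^2: |A|\le X,\ |B|\le X^\theta,\ BD\ne0,\ (A,B)\text{ minimal at every }p\}.
\]
The family of \cite{KLO} has $\theta=1/2$. The choice $\theta=2$ orders the curves by $\max(A^6,|B|^3)$, which is comparable to the naive height. We write $\PP$ and $\EE$ for proportions and averages over $\cE_\theta(X)$, and we set
\[
\LL=\log X,\qquad L=\log\log X,\qquad \lambda(z)=z+z^{-1}-2 .
\]

The main theorem of \cite{KLO} states that, for $\theta=1/2$, the distribution of $t/\sqrt{2L}$ tends to the standard normal law. Chan and Verzobio \cite{CV} have since proved central limit theorems in many families with an isogeny, ordered by naive height, along with lower bounds for moments and tails. Koymans and Smith \cite{KS} have developed general sieve estimates for the order of magnitude of sums of Tamagawa ratios.

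We compare $t$ with the difference of two independent Poisson variables of mean $L$. This difference equals $k$ with probability $S(k)$, where
\[
\sum_{k\in\Z}S(k)z^k=\LL^{\lambda(z)}.
\]
The comparison involves the function
\[
F_\theta(z)=\frac{2^{z-1}\theta^{1/z-1}}{\Gamma(z)\Gamma(1/z)}\,F_\infty(z)\prod_p\Big(1-\frac1p\Big)^{\lambda(z)}\int z^{t_p}\,d\mu_p .
\]
Here $t_p$ is the contribution of $p$ to $t$ (see Section \ref{sec:selmer}), and $\mu_p$ is Haar measure on the minimal pairs in $\Z_p^2$, scaled to have mass one. The factor $F_\infty(z)$ is $(1+3/z)/4$ if $\theta<2$ and $(23+25/z)/48$ if $\theta=2$. The function $F_\theta$ is holomorphic on $\mathbb C^\times$ and positive on $(0,\infty)$, and $F_\theta(1)=1$. Our main theorem is an analogue of the Sathe--Selberg formula \cite{Sel}.

\begin{theorem}\label{thm:local}
Let $5/6<\theta\le2$ and $C>0$. Uniformly for integers $|k|\le CL$, we have
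\[
\PP(t=k)=\big(F_\theta(r)+O(1/L)\big)S(k),
\]
where $r>0$ is defined by $r-1/r=k/L$. In particular, if $k=o(L^{3/4})$, then
\[
\PP(t=k)\sim\frac{e^{-k^2/4L}}{\sqrt{4\pi L}}.
\]
\end{theorem}

We deduce this from an estimate for the generating function.

\begin{theorem}\label{thm:gen}
Let $5/6<\theta\le2$ and $R\ge2$. Uniformly for complex $z$ with $1/R\le|z|\le R$,
\[
\EE[z^t]=F_\theta(z)\LL^{\lambda(z)}+O\big(\LL^{\lambda(|z|)-1/(4R)}\big).
\]
\end{theorem}

Taking $z$ to be positive, or a root of unity, gives the following.

\begin{corollary}
Let $5/6<\theta\le2$. For each real $s$, the average of $\mathcal T(E/E')^s$ is asymptotic to $F_\theta(2^s)(\log X)^{2^s+2^{-s}-2}$. In particular, the average Tamagawa ratio is asymptotic to $F_\theta(2)\sqrt{\log X}$. Moreover, $t$ is equidistributed modulo every positive integer.
\end{corollary}

Our last theorem holds in every box, and so applies to the family of \cite{KLO} itself.

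\begin{theorem}\label{thm:all}
Let $0<\theta\le2$ and $C>0$. For large $X$, uniformly for integers $|k|\le CL$,
\[
\PP(t\le k)=\sum_{j\le k}S(j)+O(S(k))\qquad\text{and}\qquad \PP(t=k)\asymp S(k).
\]
\end{theorem}

\begin{remark}
By Theorem \ref{thm:all} and the Berry--Esseen theorem for $S$, the distribution function of $t/\sqrt{2L}$ is within $O(L^{-1/2})$ of the normal one. This is the rate that R\'enyi and Tur\'an \cite{RT} found in the Erd\H os--Kac theorem. It is best possible because $\PP(t=0)\asymp L^{-1/2}$. Theorem \ref{thm:all} and Lemma \ref{lem:saddle} below also give $\PP(t\in I)\sim\sum_{k\in I}S(k)$ for every interval $I$ whose endpoints are $o(L)$ and whose length tends to infinity, however slowly.
\end{remark}

\begin{remark}
We expect Theorems \ref{thm:local} and \ref{thm:gen} to hold for all $0<\theta\le2$, but we have not proved them for $\theta\le5/6$. For $\theta=1/2$ we therefore have the order of magnitude of $\PP(t=k)$, but no asymptotic formula. The difficulty is the parity problem of sieve theory: $(-1)^t$ is essentially $\mu(B)\mu(A^2-4B)$, and for $\theta<1$ the values of $A^2-4B$ form a sparse set.
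\end{remark}

The methods of \cite{KLO,CV,KS} set the largest primes of bad reduction aside. So does our proof of Theorem \ref{thm:all}, which combines the Kubilius model with the decomposition of Erd\H os \cite{Erd} and Shiu \cite{Shiu}, and then uses quadratic twists to reach each value of $t$. Theorem \ref{thm:gen} requires control of every prime. For this we prove a bilinear estimate for $A^2-4B$ with arbitrary weights on $B$. A shift of $A$ removes those weights and leaves a problem about products close to squares, which we treat with the double large sieve, following Iwaniec and S\'ark\"ozy \cite{IS}. We also use Vinogradov's sieve decomposition (see \cite{Har}) and the idea of Matom\"aki and Radziwi\l\l\ \cite{MR} of extracting a prime factor of moderate size.

The related problem of prime values of $n^2+h$ with $n\le X$, on average over $h\le X^\theta$, was treated for $\theta>1$ by Baier and Zhao \cite{BZ}. Bilinear estimates for quadratic polynomials also appear in recent work of Grimmelt, Merikoski, Pandey and Pascadi \cite{GMPP}. We do not use that work, and we make no claim that our bilinear estimate is the strongest of its kind.

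Throughout, $X$ is large and $Y=X^\theta$. Implied constants may depend on $\theta$ and on fixed parameters such as $C,K,R,\epsilon$. We write $O(\LL^{-\infty})$ for a quantity that is $O_K(\LL^{-K})$ for every $K$. As usual, $e(x)=e^{2\pi ix}$, and $\tau$ and $\omega$ count divisors and distinct prime factors.

\section{Selmer groups and Tamagawa ratios}\label{sec:selmer}

For a place $v$ of $\Q$, let $H^1_\phi(\Q_v)$ be the image of the descent homomorphism $E'(\Q_v)\to\Q_v^\times/(\Q_v^\times)^2$. This map sends $(0,0)$ to $D$ and any other affine point $(x,y)$ to $x$ \cite[X.4.9]{AEC}. The group $\Sel_\phi(E/\Q)$ consists of the classes in $\Q^\times/(\Q^\times)^2$ that lie in every $H^1_\phi(\Q_v)$, and $\Sel_{\hat\phi}(E'/\Q)$ is defined in the same way from $E$. Put
\[
t_v=t_v(A,B)=\dim_{\mathbb F_2}H^1_\phi(\Q_v)-1 .
\]
This makes sense for all $A,B\in\Q_v$ with $BD\ne0$, and it is unchanged by $(A,B)\mapsto(c^2A,c^4B)$. We have $|t_2|\le2$, and $|t_v|\le1$ for $v\ne2$.

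\begin{theorem}[Cassels]\label{thm:cassels}
We have $t=\sum_vt_v$. For odd $p$, we have $2^{t_p}=c_p(E')/c_p(E)$, where $c_p$ denotes the Tamagawa number.
\end{theorem}

\begin{proof}
See \cite[Theorem 1.1, (1.22), (3.4)]{Cas} and \cite[Lemmas 4.2 and 4.3]{DD}.
\end{proof}

\section{Local conditions}

We first record the values of $t_v$ that we need; compare \cite[\S4]{KLO}.

\begin{lemma}\label{lem:values}
Let $p$ be odd and $A,B\in\Z_p$ with $BD\ne0$.
\begin{enumerate}[(i)]
\item If $p\nmid BD$, then $t_p(A,B)=0$ and $t_p(pA,p^2B)=\frac12\big(\leg Bp-\leg Dp\big)$.
\item If $p\mid D$ and $p\nmid A$, then $t_p=1$ when $\ord_pD$ is odd or $\leg{-2A}p=1$, and $t_p=0$ otherwise.
\item If $p\mid B$ and $p\nmid A$, then $t_p=-1$ when $\ord_pB$ is odd or $\leg Ap=1$, and $t_p=0$ otherwise.
\end{enumerate}
At the real place, $t_\infty=0$ if $B>0$ and $A<2\sqrt B$, and $t_\infty=-1$ otherwise.
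\end{lemma}

\begin{proof}
We use Tate's algorithm. In (i), the original curves have good reduction. Their twists by $p$ have type $I_0^*$, with Tamagawa numbers $3+\leg Dp$ and $3+\leg Bp$. In (ii), $E$ and $E'$ have types $I_j$ and $I_{2j}$ with $j=\ord_pD$. The reduction $y^2=x(x+A/2)^2$ is split exactly when $-2A$ is a square. In (iii), the types are $I_{2j}$ and $I_j$ with $j=\ord_pB$, and the reduction is $y^2=x^2(x+A)$. Finally, $E'(\mathbb R)$ has a point with $x<0$ exactly when one of $A\pm2\sqrt B$ is real and negative.
\end{proof}

In the remaining cases it is enough to know that $t_p$ is locally constant in a uniform way.

\begin{lemma}\label{lem:periodic}
Let $p$ be any prime, let $A,B\in\Z_p$, and suppose that $1\le v=\ord_p(2BD)<\infty$. Then $\ord_pB$, $\ord_pD$, $t_p$ and minimality at $p$ are constant on the class of $(A,B)$ modulo $p^{10v}$.
\end{lemma}

\begin{proof}
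Only the claim about $t_p$ needs proof. Let $(A_1,B_1)$ lie in the same class, so that $D_1/D$ is a square. Put $f(x)=x^2-2Ax+D$, and define $f_1$ likewise. Suppose that $x\ne0$ and $xf(x)$ is a square. If $\ord_px<0$ or $\ord_pf(x)\le10v-3$, then $f_1(x)/f(x)\equiv1\bmod p^3$, so $xf_1(x)$ is a square.

Otherwise $\ord_pf_1(x)\ge8v$, and the identity $f_1'(x)^2=4f_1(x)+16B_1$ gives $\ord_pf_1'(x)\le2v$. By Hensel's lemma, $f_1$ has a root $x_1\equiv x\bmod p^{6v}$. Since $x_1\mid D_1$, the ratio $x/x_1$ is a square, and the point $(x_1,0)$ maps to the class of $x$. Thus the first local condition is contained in the second, and equality follows by symmetry.
\end{proof}

For fixed $A$, each of the conditions $p^i\mid B$ and $p^i\mid D$ has measure $O(p^{-i})$. An odd prime dividing both $B$ and $D$ also divides $A$. Hence, for $j\ge2$ and for $z$ in a compact subset of $\mathbb C^\times$,
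\begin{equation}\label{eq:localmeasure}
\mu_p\big(p^j\mid 2BD\big)\ll p^{-\max(2,j/2)},\qquad \int z^{t_p}\,d\mu_p=1+\frac{\lambda(z)}p+O(p^{-2}).
\end{equation}
This justifies the stated properties of $F_\theta$. The part of the real box $|A|\le X$, $|B|\le Y$ on which $t_\infty=0$ has relative area $1/4+O(X^{\theta/2-1})$ if $\theta<2$. If $\theta=2$, its relative area is $\frac14\big(1+\int_0^1\min(1,2\sqrt b)\,db\big)=\frac{23}{48}$. Thus $F_\infty(z)$ is the limiting mean of $z^{t_\infty}$.

\section{Preliminary estimates}

We use the Siegel--Walfisz theorem and the large sieve in their usual forms \cite{IK}, together with the following results.

\begin{enumerate}[(a)]
\item \emph{The fundamental lemma} \cite[Theorem 18.11]{Kou}. Consider a finite set that is sifted by some primes $p\le w$. Suppose that, for squarefree $d$, the number of elements removed by every $p\mid d$ is $T\prod_{p\mid d}\nu_p+r_d$, where $0\le\nu_p\le\min(2/p,2/3)$. Then, for $s\ge1$, the number of survivors is $T\prod_p(1-\nu_p)(1+O(s^{-s/2}))+O(\sum_{d\le w^s}|r_d|)$.
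\item \emph{Shiu's bound} \cite{Shiu}. If $f$ is multiplicative, $0\le f\le\tau^{O(1)}$ and $x^{1/2}\le h\le x$, then $\sum_{x<n\le x+h}f(n)\ll\frac h{\log x}\exp\big(\sum_{p\le x}f(p)/p\big)$.
\item \emph{Burgess's bound} \cite{Bur}. A nonprincipal character modulo $q$ satisfies $\sum_{n\le x}\chi(n)\ll x^{1/2}q^{3/16+\epsilon}$.
\item \emph{The double large sieve} \cite[Lemma 2.4]{BI}. If $|x_i|\le P_1$, $|y_j|\le P_2$ and $|a_i|,|b_j|\le1$, then
\[
\Big|\sum_{i,j}a_ib_je(x_iy_j)\Big|^2\ll(1+P_1P_2)\,\#\{|x_i-x_{i'}|\le P_2^{-1}\}\,\#\{|y_j-y_{j'}|\le P_1^{-1}\}.
\]
\item \emph{Selberg's formula} \cite{Sel}. For bounded $z$ and $x\ge2$, the coefficients $d_z$ of $\zeta^z$ satisfy $\sum_{n\le x}d_z(n)=x(\log x)^{z-1}\big(1/\Gamma(z)+O(1/\log x)\big)$.
\end{enumerate}

Let $\mathcal R$ be the set of all integer pairs with $|A|\le X$, $|B|\le Y$ and $BD\ne0$. M\"obius inversion gives $\#\cE_\theta(X)=4XY/\zeta(6)+O(X+Y)$. Let $\rho_B(m)$ be the number of solutions of $A^2\equiv4B\bmod m$.

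\begin{lemma}\label{lem:count}
The following bounds hold, and they remain true if the sides of the box are multiplied by constants.
\begin{enumerate}[(i)]
\item $\sum_{0<|B|\le Y}\rho_B(m)^2\ll Y\tau(m)^3$.
\item $\sum_{\mathcal R}\tau(BD)^K\ll XY\LL^{O_K(1)}$.
\item There are $O\big(XY(T^{-1/4}+X^{-1/5})\big)$ pairs in $\mathcal R$ with $d^2\mid BD$ for some $d>T$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\rho_B(m)\ll\tau(m)d$, where $d^2$ is the largest square dividing $(4B,m)$. For each $d$ there are $O(Y/d^2)$ such $B$, which gives (i). Part (ii) follows from (i), the Cauchy--Schwarz inequality, and the inequality $\tau(n)^K\ll\sum_{d\mid n,\,d\le n^{1/4}}\tau(d)^{O_K(1)}$ of \cite{Lan}.

In (iii), there is some $c>T^{1/3}$ such that $c^2\mid B$, or $c\mid(A,B)$, or $c^2\mid D$. The first two cases account for $O(XYT^{-1/3}+Y\LL)$ pairs. By (i), the third case with $c\le X^{3/4}$ accounts for
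\[
\ll Y\sum_{T^{1/3}<c\le X^{3/4}}\tau(c)^3(X/c^2+1)\ll XY(T^{-1/4}+X^{-1/5})
\]
pairs. If $c>X^{3/4}$, then $A^2-ac^2=4B$ with $0<|a|\ll X^{1/2}$. For given $a$ and $B$, this equation has $O(X^\epsilon)$ solutions with $A,c\ll X$ \cite[Lemma 3.5]{VW}.
\end{proof}

Call a function of $n$ \emph{divisor-bounded} if it is $\ll(\tau(n)\LL)^{O(1)}$. For functions of $(A,B)$ we take $n=BD$. By Lemma \ref{lem:count}(ii), such a function satisfies
\begin{equation}\label{eq:sparse}
\sum_{(A,B)\in\cG}|f(A,B)|\ll XY\LL^{O(1)}\Big(\frac{\#\cG}{XY}\Big)^{1/2}\qquad(\cG\subset\mathcal R).
\end{equation}

\begin{lemma}\label{lem:saddle}
Let $|k|\le CL$, and define $r$ as in Theorem \ref{thm:local}. Then
\[
S(k)\sim\frac{r^{-k}\LL^{\lambda(r)}}{\sqrt{2\pi(r+1/r)L}}\asymp\int_{|z|=r}\big|\LL^{\lambda(z)}z^{-k}\big|\,|dz|.
\]
If $G$ is holomorphic on $\mathbb C^\times$ and $G\ll1$ for $r/2\le|z|\le2r$, then the coefficient of $z^k$ in $G(z)\LL^{\lambda(z)}$ is $(G(r)+O(1/L))S(k)$. In particular, $S(k+j)\sim r^{-j}S(k)$ for fixed $j$.
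\end{lemma}

\begin{proof}
For $z=re^{i\varphi}$, we have
\[
\LL^{\lambda(z)}z^{-k}=\LL^{\lambda(r)}r^{-k}\exp\big(-L(r+1/r)(1-\cos\varphi)+ik(\sin\varphi-\varphi)\big).
\]
The first claim follows from Cauchy's formula and Laplace's method. For the second, write $G(z)=G(r)+c(z-1/z-k/L)+O(\varphi^2)$ with a suitable $c$. The middle term contributes nothing, since $L(S(k-1)-S(k+1))=kS(k)$. The last term contributes $O(S(k)/L)$.
\end{proof}

\section{The distribution of the Tamagawa ratio in an arbitrary box}

In this section $0<\theta\le2$ and $|k|\le CL$. Put $\eta_0=\min(1,\theta)/200$ and $U=X^{\eta_0}$. For $2\le w=X^{1/u}\le U$, let
\[
t(w)=\sum_{p\le w}t_p,\qquad n(w)=\prod_{p\le w}p^{\ord_p(2BD)}.
\]
These are defined both on $\cE_\theta(X)$ and on the model space with measure $\PP^*=\prod_p\mu_p$. On $\cE_\theta(X)$ we have $|2BD|\le X^5$. At most $5u$ primes above $w$ therefore divide $BD$, and $|t-t(w)|\le1+5u$.

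A \emph{cell of level $w$} is specified by an even integer $d\le U^3$ with no prime factor above $w$, and a class modulo $d^{10}$ on which $\ord_p(2BD)\le\ord_pd$ for all $p\mid d$. It consists of the pairs in this class with $p\nmid BD$ for every other prime $p\le w$. By Lemma \ref{lem:periodic}, the quantities $\ord_p(2BD)$ and $t_p$, and minimality at $p$, are constant on a cell for each $p\le w$. Taking $d=n(w)$, we see that any event defined by these quantities and contained in $\{n(w)\le U\}$ is a disjoint union of cells.

\begin{lemma}\label{lem:cells}
Every cell $\cG$ satisfies $\PP(\cG)\ll\PP^*(\cG)$. If $\cG$ is a disjoint union of cells of level $w$, then, for each fixed $K$,
\[
\PP(\cG)=(1+O(e^{-Ku}))\PP^*(\cG)+O(1/w).
\]
\end{lemma}

\begin{proof}
Sift a class modulo $d^{10}$, with $\nu_p=(2p-1)/p^2$ and $w^s=U^{10}$. The remainders total $O(U^{20}\max(X,Y)/d^{10})$, while the main term is $\gg XY/(d^{20}\LL^2)$. A cell therefore contains $4XY(1+O(e^{-Ku}+1/U))$ times its Haar measure of points of $\mathcal R$. If the cell consists of pairs minimal at all $p\le w$, its Haar measure is its $\PP^*$-measure times $\prod_{p\le w}(1-p^{-6})$. Otherwise both probabilities vanish. Finally, $O(XY/w)$ pairs fail to be minimal at some $p>w$.
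\end{proof}

\begin{lemma}\label{lem:tail}
Let $1/\eta_0\le u\le2L$, and let $\cN$ be the event that $k$ lies in the closed interval with endpoints $t(\sqrt w)$ and $t(w)$. Then $\PP^*(\cN)\ll u^{O(1)}S(k)$. For each fixed $K$, we have
\[
\PP(n(w)>U)\ll e^{-Ku},\qquad \PP(\cN,\ n(w)>U)\ll e^{-Ku}S(k),
\]
and the same two bounds hold for $\PP^*$.
\end{lemma}

\begin{proof}
Let $K'$ be a large constant. For the moment, allow any $w$ with $e^{10K'}\le w\le U$, and put $\sigma=K'/\log w$. For $p\le w$, \eqref{eq:localmeasure} gives
\[
\int p^{\sigma\ord_p(2BD)}z^{t_p}\,d\mu_p=1+\frac{\lambda(z)}p+O\Big(\frac{\sigma\log p}p+p^{-3/2}\Big).
\]
Hence $\EE^*[n(w)^\sigma z^{t(\sqrt w)}]\ll(\log w)^{\operatorname{Re}\lambda(z)}$. Take $z=1$, or apply Cauchy's formula on $|z|=r$ and Lemma \ref{lem:saddle}. For every $j\in\Z$, we obtain
\begin{equation}\label{eq:rankin}
\EE^*[n(w)^\sigma]\ll1,\qquad \EE^*\big[n(w)^\sigma\one_{t(\sqrt w)=k+j}\big]\ll u^ce^{c|j|}S(k),
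\end{equation}
where $c$ depends only on $C$.

If $\cN$ holds and $t(\sqrt w)=k+j$, then at least $|j|$ primes in $(\sqrt w,w]$ divide $BD$, so $n(w)^{\sigma/2}\ge e^{K'|j|/4}$. If $n(w)>U$, then $n(w)^{\sigma/2}\ge e^{K'\eta_0u/2}$. Inserting these inequalities in \eqref{eq:rankin} and summing over $j$ proves all the claims about $\PP^*$.

We turn to $\PP$. By Lemma \ref{lem:count}(iii), the pairs for which $2BD$ has a square divisor larger than $U^{1/2}$ have probability at most a negative power of $X$, so we may discard them. For a remaining pair with $n(w)>U$, let $\ell$ be the least prime with $n(\ell)>U$. Then $n(\ell)\le U^3$. Also $U^{1/2}<\prod_{p\le\ell}p$, so $\ell\gg\LL$.

Put $u_i=2^iu$ and $w_i=X^{1/u_i}$, and choose $i\ge0$ with $w_{i+1}<\ell\le w_i$. On $\cN$ we have $|t(w_{i+1})-k|\le10u_i$. The pair lies in a cell of level $\ell$ with $d=n(\ell)$, and distinct cells arising in this way are disjoint. By Lemma \ref{lem:cells} and \eqref{eq:rankin}, the contribution from a given $i$ is
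\[
\ll\PP^*\big(n(w_i)>U,\ |t(w_{i+1})-k|\le10u_i\big)\ll u_i^{c+1}e^{(10c-K'\eta_0)u_i}S(k).
\]
Summing over $i$ gives the second bound. Omitting the condition on $t(w_{i+1})$ gives the first.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:all}]
Let $u_i=2^i/\eta_0$ and $w_i=X^{1/u_i}$, and let $I$ be the least index with $u_I\ge L$. Put
\[
\xi_i=\PP(t(w_i)\le k)-\PP^*(t(w_i)\le k).
\]
Since $S(k)\gg\LL^{-O(1)}$, Lemmas \ref{lem:cells} and \ref{lem:tail} with $K$ large give $\xi_I\ll S(k)$. The function $\one_{t(w_i)\le k}-\one_{t(w_{i+1})\le k}$ is supported on the event $\cN$ for $w=w_i$. Splitting according to whether $n(w_i)\le U$, the same lemmas give
\[
\xi_i-\xi_{i+1}\ll u_i^{O(1)}e^{-u_i}S(k)+1/w_i .
\]
Summing over $i<I$, we find that $\xi_0\ll S(k)$.

By \eqref{eq:localmeasure}, we have $\EE^*[z^{t(U)}]=G(z)\LL^{\lambda(z)}$, where $G(1)=1$ and $G\ll1$ on compact subsets of $\mathbb C^\times$. The difference $\PP^*(t(U)\le k)-\sum_{j\le k}S(j)$ is the coefficient of $z^k$ in $\frac{G(z)-1}{1-z}\LL^{\lambda(z)}$, so it is $O(S(k))$. This proves the first assertion with $t(U)$ in place of $t$. Since $t-t(U)$ is bounded and $S(k+j)\asymp S(k)$ for bounded $j$, it holds for $t$ too. Taking differences gives $\PP(t=k)\ll S(k)$.

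For the lower bound, let $u$ be a large fixed integer, $w=X^{1/u}$ and $h=5u+1$. Fix distinct primes $p_1,\dots,p_{2h}\equiv1\bmod8$ with $\sum1/p_i\le1$, and let $P$ be their product. Consider the event
\[
t(w)=k,\qquad (BD,P)=1,\qquad p^2\nmid BD\ \text{ for all odd }p\le w .
\]
Its $\PP^*$-measure is the coefficient of $z^k$ in an Euler product $G_1(z)\LL^{\lambda(z)}$. Here $G_1\ll_u1$ on compact sets, and $G_1(r)\gg u^{-\lambda(r)}$ with a constant independent of $u$. For large $X$, the measure is thus $\gg u^{-\lambda(r)}S(k)$. If $u$ is large enough, Lemma \ref{lem:tail} shows that this remains true after we impose $n(w)\le U$. We further impose
\[
\leg B{p_i}=-\leg D{p_i}=\begin{cases}1&\text{for }i\le h,\\-1&\text{for }i>h.\end{cases}
\]
These conditions can be met, because $\sum_{A\bmod p}\leg{A^2-4B}p=-1$ for $p\nmid 2B$. By independence, they multiply the measure by a positive constant. The resulting event is a disjoint union of cells with $d=Pn(w)$. For $u$ large enough, Lemma \ref{lem:cells} shows that it contains $\gg XYS(k)$ pairs of $\cE_\theta(X)$. By Lemma \ref{lem:count}(iii), we may also assume that the odd part of $BD$ is squarefree.

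Each of these pairs has $|t-k|\le h$. For a positive divisor $a$ of $P$, consider the minimal pair $(aA,a^2B)$. Since $a$ is a square in $\mathbb R$ and in $\Q_2$, this twist preserves $t_\infty$ and $t_2$. By Lemma \ref{lem:values}, it preserves $t_p$ for odd $p\nmid a$. Each $p_i\mid a$ adds $1$ to $t$ if $i\le h$, and subtracts $1$ if $i>h$. Some choice of $a$ therefore gives $t=k$. The twist lies in $\cE_\theta(P^{2/\theta}X)$ and arises from at most $4^h$ pairs. Rescaling $X$ by a constant changes $S(k)$ by a bounded factor, so $\PP(t=k)\gg S(k)$.
\end{proof}

We record one more consequence for later use. Put $y_0=\exp(\LL^{1/3})$ and $y_1=\exp(\LL^{2/3})$.

\begin{lemma}\label{lem:noprime}
For $1/R\le x\le R$, the pairs for which $D$ has no prime factor in $(y_0,y_1]$ contribute $O(\LL^{\lambda(x)-1/(4R)})$ to $\EE[x^t]$.
\end{lemma}

\begin{proof}
Take $u=\epsilon L$. The pairs with $n(w)>U$ contribute $O(\LL^{-\infty})$, by Lemma \ref{lem:tail} and \eqref{eq:sparse}. For the others, we use $x^t\le R^{1+5u}x^{t(w)}$ and apply Lemma \ref{lem:cells} to each cell. Since $\int_{p\nmid D}x^{t_p}d\mu_p=1+(\lambda(x)-x)/p+O(p^{-2})$, they contribute $O(R^{5\epsilon L}\LL^{\lambda(x)-x/3})$. Now take $\epsilon$ small.
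\end{proof}

\section{A bilinear estimate}

From now on $5/6<\theta\le2$, and $\eta=\frac1{20}\min(\theta-\frac56,\frac16)$. We call a quantity \emph{negligible} if it is $O(XY\LL^{-\infty})$.

\begin{proposition}\label{prop:bilinear}
Let $X^{2/3-4\eta}\le M\le Xe^{-L^2}$ and $MN\ll X^2$. Let $\beta$ be divisor-bounded and supported on $(N,4N]$. Suppose that, for each fixed $K$,
\begin{equation}\label{eq:SW}
\sum_{n\le x,\ n\equiv a\bmod d}\beta(n)\ll N\LL^{-K}\quad\text{uniformly in $x$, $a$ and $d\le\LL^K$}.
\end{equation}
Let $\alpha(m,B,A)\ll(\tau(mB)\LL)^{O(1)}$ be periodic in $A$ modulo some $q\le\LL^{O(1)}$, and let $I_B\subset[-X,X]$ be intervals. Then
\[
\Sigma=\sum_{0<|B|\le Y}\ \sum_{A\in I_B}\ \sum_{\substack{mn=A^2-4B\\M<|m|\le2M}}\alpha(m,B,A)\beta(n)
\]
is negligible.
\end{proposition}

\begin{proof}
Let $\delta=\LL^{-C}$, where $C$ is arbitrarily large and fixed. We show that $\Sigma\ll\delta^{1/4}XY\LL^{O(1)}$. Throughout the proof, exponents written $O(1)$ do not depend on $C$. If $MN<\delta X^2$, only $O(\delta^{1/2}X)$ values of $A$ occur for each $B$, and \eqref{eq:sparse} suffices. So assume that $MN\ge\delta X^2$, which implies $N\ge X$. We may take $q$ to be even.

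\emph{Step 1: removing the weights.}
Let $J=\lfloor\delta^2X/(qM)\rfloor$, which exceeds every fixed power of $\LL$. Replacing $A$ by $A+iqm$ preserves both $\alpha$ and the condition $m\mid A^2-4B$. For $1\le i\le J$, this shift changes the range of summation only within $O(\delta^2X)$ of the endpoints of $I_B$. By \eqref{eq:sparse}, the resulting error is $O(\delta XY\LL^{O(1)})$.

We average over $i$ and apply the Cauchy--Schwarz inequality in $(m,B,A)$. The sum of $|\alpha|^2$ over these triples is $O(XY\LL^{O(1)})$, by Lemma \ref{lem:count}(i). In the other factor, we let $A$ run over $\Z$, replace $4B$ by an arbitrary integer $h$, and insert a smooth nonnegative majorant $\Phi_1(m/M)\Phi_2(h/Y)$. Here $\Phi_1$ is supported on $1/2\le|x|\le3$ and $\Phi_2$ on $[-5,5]$. Expanding the square gives
\begin{equation}\label{eq:vdc}
|\Sigma|^2\ll XY\LL^{O(1)}\Big(\delta XY+\frac1J\sum_{0\le i<J}|T(qi)|\Big),
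\end{equation}
where
\[
T(j)=\sum_{m,A,n_1}\Phi_1\Big(\frac mM\Big)\Phi_2\Big(\frac hY\Big)\beta(n_1)\overline{\beta(n_2)},\qquad h=A^2-mn_1,\quad n_2=n_1+2Aj+mj^2 .
\]

Let $T^+(j)$ be the sum of $|\beta(n_1)\beta(n_2)|$ over the triples with $M/4\le|m|\le4M$ and $|h|\le6Y$. These triples have $A\ll X$. The Cauchy--Schwarz inequality gives $T^+(j)\le T^+(0)$. Lemma \ref{lem:count}(ii), applied to $(2A,h)$, gives $T^+(0)\ll XY\LL^{O(1)}$; the terms with $h=0$ contribute only $O(X^{1+\epsilon})$. We may therefore drop the terms with $i\le\delta J$ from \eqref{eq:vdc}. It remains to treat even $j$ with
\[
\delta^3X/(2M)\le j\le\delta^2X/M .
\]

\emph{Step 2: summation over $m$.}
Since $j$ is even, the triples $(m,A,n_1)$ correspond bijectively to the triples $(m,n_1,n_2)$ with $n_1\equiv n_2\bmod2j$. Eliminating $A$ gives
\[
4h=(m_0-m)\big((\sqrt{n_1}+\sqrt{n_2})^2-j^2m\big),\qquad m_0=\frac{(\sqrt{n_1}-\sqrt{n_2})^2}{j^2}.
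\]
We replace $\Phi_2(h/Y)$ by $\Phi_2(n_1(m_0-m)/Y)$. On the support of either version of the sum, we have $n_1-n_2\ll\delta N$. For the first version this follows from $n_1-n_2\ll jX$, and for the second it follows from $m_0\ll M+Y/N\ll M/\delta$. We also have $j^2m\ll\delta N$. Hence $h=n_1(m_0-m)(1+O(\delta))$, and the replacement costs $O(\delta T^+(j))$.

If $Y\ge NX^\eta$, Poisson summation shows that the sum over $m$ equals the corresponding integral up to $O(X^{-10})$. If $Y<NX^\eta$, we first replace $\Phi_1(m/M)$ by $\Phi_1(m_0/M)$, at a cost of $O(X^\eta T^+(j)/M)$. Poisson summation then turns the sum over $m$ into
\begin{equation}\label{eq:poisson}
\Phi_1\Big(\frac{m_0}M\Big)\frac Y{n_1}\sum_{|\ell|\le NX^\eta/Y}\widehat\Phi_2\Big(\frac{\ell Y}{n_1}\Big)e(\ell m_0)+O(X^{-10}).
\end{equation}

\emph{Step 3: the zero frequency.}
The integral in the first case, and the term $\ell=0$ in the second, have the form $\frac YN\Psi_j(n_1/N,n_2/N)$. Since $N/(j^2M)\ll\delta^{-6}$ and $Y/(MN)\le\delta^{-1}$, each derivative of $\Psi_j$ is bounded near $[1,4]^2$ by a power of $1/\delta$, uniformly in $j$. After a smooth cutoff, its Fourier transform is therefore $\ll\delta^{-O(1)}(1+|\xi_1|+|\xi_2|)^{-10}$.

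Put $b_n=\beta(n)e(\xi n/N)$. Note that $2j\le X^{1/2}$. By orthogonality,
\[
\sum_{d\le X^{1/2}}\sum_{a\bmod d}\Big|\sum_{n\equiv a\bmod d}b_n\Big|^2\ll\LL\sum_{d\le X^{1/2}}\frac1d\sum_{\substack{a\bmod d\\(a,d)=1}}\Big|\sum_nb_ne(an/d)\Big|^2 .
\]
The terms with $d\le\LL^K$ contribute $O((1+|\xi|)^2N^2\LL^{-\infty})$, by \eqref{eq:SW} and partial summation. The others contribute $O(\LL^{O(1)}(N\LL^{-K}+X^{1/2})N)$, by the large sieve. Here $K$ is arbitrary. Fourier inversion and the Cauchy--Schwarz inequality now show that the zero frequencies contribute $O(YN\LL^{-\infty})=O(JXY\LL^{-\infty})$ to $\sum_j|T(j)|$.

\emph{Step 4: the other frequencies.}
Fix $j$ and the sign of $\ell$, and restrict \eqref{eq:poisson} to $H\le|\ell|<2H$, where
\[
1\le H\le NX^\eta/Y\ll X^{1/2-15\eta}.
\]
Fourier inversion of $x\mapsto\Phi_1(x^2)$ separates $n_1$ from $n_2$ in $\Phi_1(m_0/M)$ at bounded cost. Next fix the common class $a$ of $n_1,n_2$ modulo $2j$, and the class $b$ of $\ell$ modulo $j$. There are $O(j\min(j,H))$ pairs $(a,b)$. Since $j^2\mid(\ell-b)(n_2-a)$, we have
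\[
e(\ell m_0)=e\Big(\frac{\ell(n_1+a)}{j^2}\Big)\,e\Big(\frac{b(n_2-a)}{j^2}\Big)\,e\Big(-\frac{2\ell\sqrt{n_1}}{j^2}\cdot\sqrt{n_2}\Big).
\]
We apply the double large sieve to the points $-2\ell\sqrt{n_1}/j^2$ and $\sqrt{n_2}$, with $P_1\asymp H\sqrt N/j^2$ and $P_2\asymp\sqrt N$. The number of close pairs of the second kind is $O((N/j)(1+j/H))$. Summing over $(a,b)$ by the Cauchy--Schwarz inequality, we find that the contribution $T_H$ of this range to $T(j)$ satisfies
\[
|T_H|^2\ll X^\epsilon\frac{Y^2}{N^2}\cdot j\min(j,H)\cdot\frac{HN}{j^2}\cdot\frac Nj\Big(1+\frac jH\Big)\mathcal M\ll X^\epsilon\frac{Y^2H}j\mathcal M .
\]
Here $\mathcal M$ counts $\ell,\ell'\in[H,2H)$ and $n,n'\in(N,4N]$ with
\[
\ell\equiv\ell'\bmod j,\qquad n\equiv n'\bmod j,\qquad \ell^2n-\ell'^2n'\ll Hj^2 .
\]

The terms with $\ell=\ell'$ contribute $O(N(H+j))$ to $\mathcal M$. Otherwise write $\ell=d\ell_1$ and $\ell'=d\ell_2$ with $(\ell_1,\ell_2)=1$, and let $g=(d,j)$. Then $\ell_1-\ell_2$ is a nonzero multiple of $j/g$, so there are $O(H^2g/(d^2j))$ pairs $(\ell_1,\ell_2)$. The integer $\ell_1^2n-\ell_2^2n'$ is also a multiple of $j/g$, so it takes $O(1+Hjg/d^2)$ values. Each value determines $n$ modulo $\ell_2^2$. As $H^2\ll N$, it arises from $O(Nd^2/H^2)$ pairs $(n,n')$. Altogether,
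\[
\mathcal M\ll N(H+j)+\sum_{d<2H}\Big(\frac{N(d,j)}j+\frac{NH(d,j)^2}{d^2}\Big)\ll\tau(j)N(H+j).
\]
Since $N/j\ll X^{1+\epsilon}$ and $H+j\ll X^{1/2}$, we obtain $T_H\ll YX^{1-7\eta}$. Summing over dyadic $H$ and returning to \eqref{eq:vdc} completes the proof.
\end{proof}

\section{The large prime factors of $A^2-4B$}

Let $1/R\le|z|\le R$, and put
\[
y=e^{L^3},\qquad \Delta=e^{-L^2},\qquad Q=\exp(\LL^{1/4}),\qquad V=\prod_{p\le y}(1-1/p)\asymp L^{-3}.
\]
A positive integer is \emph{smooth} if all its prime factors are at most $y$, and \emph{rough} if they all exceed $y$. Let $\rough$ be the indicator of the rough integers. Write $|n|=n^\flat n^\sharp$ with $n^\flat$ smooth and $n^\sharp$ rough. Rankin's trick, with exponent $1/\log y$, gives
\begin{equation}\label{eq:smoothtail}
\sum_{s>Q,\ s\text{ smooth}}\tau(s)^{O(1)}/s\ll\LL^{-\infty}.
\end{equation}

Let $W_p(A,B)$ be $z^{t_p}$ if $(A,B)$ is minimal at $p$, and $0$ otherwise. Put $W=\prod_{p\le y}W_p$. For smooth $s$, let $\delta_B(s)$ be the integral of $W\one_{D^\flat=s}$ over $A\in\prod_{p\le y}\Z_p$. Define $\delta_B^+(s)$ in the same way with $|W|$ in place of $W$. Then
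\begin{equation}\label{eq:delta}
\delta_B^+(s)\ll\tau(sB)^{O(1)}\rho_B(s)/s,\qquad \sum_s\delta^+_B(s)\ll R^{\omega(B^\flat)}L^{O(1)}.
\end{equation}

For a divisor-bounded function $f$ on the rough integers, define the local mean
\[
\tilde f(x)=\frac1{V\Delta x}\sum_{x<n\le(1+\Delta)x}f(n).
\]
By Shiu's bound, for $X^{1/2}\le x\le X^3$ the function $\psi=\tilde f$ satisfies
\begin{equation}\label{eq:slow}
\psi(x)\ll\LL^{O(1)},\qquad \psi(x')-\psi(x)\ll\Delta\LL^{O(1)}\quad\text{when }x'/x=1+O(\Delta^2).
\end{equation}
Interchanging summation and integration gives, for $x_1\le x_2$ in the same range,
\begin{equation}\label{eq:integral}
V\int_{x_1}^{x_2}\tilde f(x)\,dx=\sum_{x_1<n\le x_2}f(n)+O(x_2\LL^{-\infty}).
\end{equation}
Note also that the local mean of $\alpha*\beta$ at $x$ is $\sum_m\alpha(m)\tilde\beta(x/m)/m$.

Let $\gamma_B$ be divisor-bounded and supported on the $B$ with $0<|B|\le Y$ and $B^\flat\le Q$. For each $B$, let $I_B\subset[-X,X]$ be an interval on which $A$ does not change sign and $|D|\ge\Delta X^2$. Define
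\begin{align*}
\cA(f)&=\sum_B\gamma_B\sum_{A\in I_B,\ D^\flat\le Q}W(A,B)f(D^\sharp),\\
\cB(f)&=\sum_B\gamma_B\sum_{s\le Q}\delta_B(s)\int_{I_B}\tilde f(|D|/s)\,dA .
\end{align*}
Both depend only on the values of $f$ on $[X^{2-\eta/2},6X^2]$. We call $f$ \emph{good} if $\cA(f)-\cB(f)$ is negligible. All the estimates below are uniform in the coefficients, given the constants in their divisor bounds.

\begin{lemma}\label{lem:typeI}
Let $\alpha$ and $\beta$ be divisor-bounded functions on the rough integers, with $\alpha$ supported on $[1,X/Q^{30}]$. Then $\alpha*\rough$ is good, and $\cA(\alpha*(\tilde\beta\rough))-\cB(\alpha*\beta)$ is negligible.
\end{lemma}

\begin{proof}
The local mean of $\rough$ is $1+O(\Delta)$, by the fundamental lemma. Both claims therefore follow if we show, for any $\psi$ satisfying \eqref{eq:slow}, that $\cA(\alpha*(\psi\rough))$ differs negligibly from
\begin{equation}\label{eq:typeI}
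\sum_B\gamma_B\sum_{s\le Q}\delta_B(s)\int_{I_B}\sum_m\frac{\alpha(m)}m\psi\Big(\frac{|D|}{sm}\Big)dA .
\end{equation}

Fix $B$, $s$ and $m$, and put $d=2sB^\flat\le2Q^2$. By Lemma \ref{lem:periodic}, $W\one_{D^\flat=s}$ is a function of $A\bmod d^{10}$, multiplied by the indicator that $p\nmid D$ for all $p\le y$ not dividing $d$. Cut $I_B$ into $O(\Delta^{-4})$ intervals $I$ of length at most $\Delta^4X$. We apply the fundamental lemma at level $Q$ in each class modulo $d^{10}m$. Since $X/(d^{10}m)\gg Q^{10}$, we get
\[
\sum_{A\in I,\ m\mid D}W\one_{D^\flat=s}=\frac{\rho_B(m)}m\big(\delta_B(s)|I|+O(\delta_B^+(s)\Delta^5X)\big).
\]
On each $I$, the function $\psi(|D|/sm)$ varies by $O(\Delta\LL^{O(1)})$. By \eqref{eq:delta} and Lemma \ref{lem:count}(i), we obtain \eqref{eq:typeI} with an extra factor $\rho_B(m)$, up to a negligible error.

To remove this factor, it suffices to prove that
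\[
\sum_{0<|B|\le Y}\tau(B)^{O(1)}\sup_{X^{3/2}\le x\le5X^2}\Big|\sum_m\frac{\alpha(m)}m(\rho_B(m)-1)\psi(x/m)\Big|\ll Y\LL^{-\infty}.
\]
By Lemma \ref{lem:count}(i), the $m$ that are not squarefree contribute $O(Y\LL^{O(1)}/y)$. By the same lemma and \eqref{eq:slow}, we may restrict $x$ to the $O(\LL\Delta^{-2})$ powers of $1+\Delta^2$ in its range.

For squarefree rough $m$, we have $\rho_B(m)=\sum_{c\mid m}\leg Bc$. For fixed $x$, the inner sum therefore has the form $\sum_c\frac{a_c}c\leg Bc$, where $a_c$ is divisor-bounded and supported on odd squarefree $c\in(y,X]$. Expanding the square and applying Burgess's bound to the terms with $c\ne c'$ gives
\[
\sum_{0<|B|\le Y}\Big|\sum_c\frac{a_c}c\leg Bc\Big|^2\ll\LL^{O(1)}\big(Y/y+Y^{1/2}X^{3/8+\epsilon}\big)\ll Y\LL^{O(1)}/y .
\]
Since $\Delta^{-2}y^{-1/2}\ll\LL^{-\infty}$, the Cauchy--Schwarz inequality finishes the proof.
\end{proof}

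Let $g_z=\mu^2z^\omega\rough$. Let $g^{\mathrm{mid}}$ be the restriction of $g_z$ to the integers in $(1,X^\eta]$ whose prime factors all lie in $(y_0,y_1]$. Put $Z=(6X^2)^{1/3}$.

\begin{lemma}\label{lem:typeII}
Let $\alpha$ and $\beta$ be divisor-bounded functions on the rough integers, with $\alpha$ supported on $(Z,Z^2]$. Then $g^{\mathrm{mid}}*\alpha*\beta$ is good.
\end{lemma}

\begin{proof}
Restrict $\alpha$ and $\beta$ to dyadic intervals $(M_1,2M_1]$ and $(M_2,2M_2]$. Only ranges with $M_1,M_2\ge X^{2/3-2\eta}$ and $M_1M_2y_0\le6X^2$ matter. These conditions are symmetric, so we may assume that $M_1\le M_2$. Then $M_1\le3X/\sqrt{y_0}$.

Let $\beta_1$ be the restriction of $g^{\mathrm{mid}}*\beta$ to an interval $(2N,4N]$. Only $X^{3/4}\le N\le X^2$ matters. Put $\beta_0=\beta_1-\tilde\beta_1\rough$, which is supported on $(N,4N]$. By Lemma \ref{lem:typeI}, it suffices to show that $\cA(\alpha*\beta_0)$ is negligible.

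We first check \eqref{eq:SW} for $\beta_0$. Rough integers are coprime to any $d\le\LL^K$, so it is enough to bound $\sum_{n\le x}\beta_0(n)\chi(n)$ for the characters $\chi\bmod d$. The fundamental lemma on intervals of length $\Delta^2N$, together with \eqref{eq:slow} and \eqref{eq:integral}, gives
\[
\sum_{n\le x}\tilde\beta_1(n)\rough(n)\chi(n)=\one_{\chi\text{ principal}}\sum_{n\le x}\beta_1(n)+O(N\LL^{-\infty}).
\]
This settles the principal character. For any other $\chi$, write $n=pn'$ in $\sum_{n\le x}\beta_1(n)\chi(n)$, where $p$ is the largest prime factor of the argument of $g^{\mathrm{mid}}$. Once the other variables are fixed, $p$ runs over the primes in a subinterval of $(y_0,4N/n']$. By the Siegel--Walfisz theorem, the sum of $\chi(p)$ is $O(N\LL^{-\infty}/n')$. Summing over the other variables proves \eqref{eq:SW}.

Now write $W_p=z^{\one_{p\mid D}-\one_{p\mid B}}(1+\vartheta_p)$. The functions $\vartheta_p$ are bounded, and $\vartheta_p=0$ if $p$ is odd and $p^2\nmid BD$. Hence
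\[
W=z^{\omega(D^\flat)-\omega(B^\flat)}\sum_{d\text{ smooth}}\Theta_d,\qquad \Theta_d=\prod_{p^v\parallel d}\vartheta_p\one_{\ord_p(2BD)=v}.
\]
By Lemma \ref{lem:periodic}, $\Theta_d$ is periodic modulo $d^{10}$. It vanishes unless $d\mid2BD$ and the odd part of $d$ is squarefull. In that case $BD$ has a square divisor $\gg d^{2/3}$. By Lemma \ref{lem:count}(iii) and \eqref{eq:sparse}, the terms with $d>\LL^K$ contribute $O(XY\LL^{O(1)-K/24})$ to $\cA(\alpha*\beta_0)$.

For each $d\le\LL^K$, we use the identity
\[
\one_{D^\flat\le Q}\,z^{\omega(D^\flat)}(\alpha*\beta_0)(D^\sharp)=\sum_{mn=D}\one_{m^\flat\le Q}\,z^{\omega(m^\flat)}\alpha(m^\sharp)\beta_0(n).
\]
Here $M_1<|m|\le2M_1Q\le Xe^{-L^2}$. Proposition \ref{prop:bilinear}, with $q=d^{10}$, applies to each dyadic range of $|m|$. Since $K$ is arbitrary, the lemma follows.
\end{proof}

Let $g^{\mathrm{out}}$ be the restriction of $g_z$ to the integers with no prime factor in $(y_0,y_1]$.

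\begin{proposition}\label{prop:good}
The function $g^*=g^{\mathrm{mid}}*g^{\mathrm{out}}$ is good.
\end{proposition}

\begin{proof}
Let $f_1$ and $f_2$ be the multiplicative functions supported on squarefree products of primes in $(y,Z]$, with $f_1(p)=g^{\mathrm{out}}(p)$ and $f_2(p)=g^{\mathrm{out}}(p)-1$. Let $\varpi$ be the indicator of the primes above $Z$. An integer up to $Z^3=6X^2$ has at most two such prime factors. Checking the three cases shows that
\[
g^{\mathrm{out}}=z\,f_2*\rough+(1-z)f_1+\tfrac12(z^2-z)\,f_1*\varpi*\varpi
\]
on the squarefree integers in this range.

The other integers can be ignored. Indeed, suppose that $f$ is divisor-bounded and supported on rough integers that are not squarefree. Then $\cA(f)$ is negligible, by Lemma \ref{lem:count}(iii) and \eqref{eq:sparse}. Such integers make up a proportion $O(1/y)$ of $(x,(1+\Delta)x]$ for $x\ge X$. Hence $\tilde f(x)\ll\LL^{-\infty}$ in the relevant range, and $\cB(f)$ is negligible too.

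We convolve the identity with $g^{\mathrm{mid}}$. The last term is good by Lemma \ref{lem:typeII}, since both of its large primes lie in $(Z,Z^2]$. In the first two terms, the part of $f_2$ supported on $[1,Z]$ is handled by Lemma \ref{lem:typeI}, and the corresponding part of $f_1$ contributes nothing.

It remains to treat $f_i\one_{n>Z}$. Multiply the prime factors of $n$ together in decreasing order until the product $m$ first exceeds $Z$. This gives a unique factorization $n=mn'$ with
\[
m/P^-(m)\le Z<m\le Z^2,\qquad P^-(m)>P^+(n').
\]
Here $P^-$ and $P^+$ denote the least and greatest prime factors, and $P^+(1)=1$. The last condition is detected by
\[
\int_0^1e\big(\xi(P^-(m)-P^+(n'))\big)\sum_{1\le a\le Z}e(-a\xi)\,d\xi ,
\]
and the inner sum has $L^1$-norm $O(\LL)$. For each $\xi$, the variables are now separated, so Lemma \ref{lem:typeII} applies.
\end{proof}

\section{The local distribution of the Tamagawa ratio}

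To evaluate $\cB(g^*)$, we need the mean value of $g_z$.

\begin{lemma}\label{lem:mean}
For $X^{1/2}\le x\le X^3$, we have
\[
\sum_{n\le x}g_z(n)=\frac{V^zx(\log x)^{z-1}}{\Gamma(z)}+O(x\LL^{|z|-3/2}).
\]
\end{lemma}

\begin{proof}
Write $g_z=d_z*h$. The Dirichlet series of $h$ is
\[
\prod_{p\le y}(1-p^{-s})^z\prod_{p>y}(1+zp^{-s})(1-p^{-s})^z .
\]
Thus $\sum h(d)/d=V^z(1+O(1/y))$ and $\sum|h(d)|d^{-1+1/\log y}\ll L^{O(1)}$. The terms with $d>Q$ therefore contribute $O(x\LL^{-\infty})$. For the other terms, apply Selberg's formula at $x/d$, noting that $\log(x/d)=(1+O(\LL^{-3/4}))\log x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gen}]
Call an error \emph{acceptable} if it is $O(XY\LL^{\lambda(|z|)-1/(4R)})$.

\emph{Step 1: reduction to $\cB(g^*)$.}
Consider the pairs in $\mathcal R$ with $|D|<\Delta X^2$, or with $d^2\mid BD$ for some $d>y$, or with $\omega(BD)>\LL^{1/5}$. There are $O(\Delta^{1/2}XY)$ of the first kind, and Lemma \ref{lem:count} bounds the number of the other two kinds. By \eqref{eq:sparse}, these pairs make a negligible contribution to any divisor-bounded sum.

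For every other pair, $(BD)^\sharp$ is squarefree and $(BD)^\flat\le Q$. Moreover, the part of $D$ composed of primes in $(y_0,y_1]$ is at most $X^\eta$. Theorem \ref{thm:cassels} and Lemma \ref{lem:values} give
\[
z^t\one_{\cE_\theta(X)}=z^{t_\infty}\,W(A,B)\,g_{1/z}(B^\sharp)\,g_z(D^\sharp).
\]
By Lemma \ref{lem:noprime}, replacing $g_z(D^\sharp)$ by $g^*(D^\sharp)$ introduces an acceptable error.

For each $B$, the signs of $A$ and $D$ divide the set $\{|A|\le X:|D|\ge\Delta X^2\}$ into at most four intervals $I_B$, and $t_\infty$ is constant on each. Up to an acceptable error, $\sum_{\cE_\theta(X)}z^t$ is therefore a sum of four expressions $\cA(g^*)$, with $\gamma_B=z^{t_\infty}g_{1/z}(B^\sharp)\one_{B^\flat\le Q}$. By Proposition \ref{prop:good}, we may replace each of them by $\cB(g^*)$.

\emph{Step 2: the integral over $A$.}
Let $\kappa=V^{z-1}(2\LL)^{z-1}/\Gamma(z)$. We claim that, for $s\le Q$,
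\begin{equation}\label{eq:Aint}
\int_{I_B}\widetilde{g^*}(|D|/s)\,dA=\kappa|I_B|+O\big(X\LL^{|z|-1-1/(3R)}L^{O(1)}\big).
\end{equation}
The function $g_z-g^*$ is supported on integers that have no prime factor in $(y_0,y_1]$, or that have more than $\eta\LL^{1/3}$ prime factors. By Shiu's bound, its local mean is $O(\LL^{2|z|/3-1}L^{O(1)})$. We may thus replace $g^*$ by $g_z$. Shiu's bound also gives $\tilde g_z\ll\LL^{|z|-1}L^{O(1)}$, so we may discard the range $|A|\le X\LL^{-1/4}$.

On the rest of $I_B$, substitute $x=|D|/s$. The Jacobian $s/(2|A|)$ is monotone and at most $s\LL^{1/4}/X$, and $\log x=2\LL+O(\LL^{1/4})$. By \eqref{eq:integral} and Lemma \ref{lem:mean}, the integral of $\tilde g_z(x)-\kappa$ over any subinterval of the range of $x$ is $O(X^2s^{-1}\LL^{|z|-3/2}L^{O(1)})$. Integration by parts now proves \eqref{eq:Aint}.

By \eqref{eq:delta} and Shiu's bound, we have $\sum_{B,s}|\gamma_B|\delta_B^+(s)\ll Y\LL^{1/|z|-1}L^{O(1)}$. The total error from \eqref{eq:Aint} is therefore acceptable. By \eqref{eq:smoothtail}, \eqref{eq:delta} and Lemma \ref{lem:count}(i), we may then drop the condition $s\le Q$. Up to an acceptable error, we are left with
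\begin{equation}\label{eq:Bsum}
\kappa\sum_{0<|B|\le Y,\ B^\flat\le Q}g_{1/z}(B^\sharp)\,\mathfrak I(B)\prod_{p\le y}\sigma_p(B),
\end{equation}
where $\mathfrak I(B)=\int_{-X}^Xz^{t_\infty}dA$ and $\sigma_p(B)=\int_{\Z_p}W_p(A,B)\,dA$. Both the size and the total variation of $\mathfrak I$ are $O(X)$.

\emph{Step 3: the sum over $B$.}
Write $B=bn$ with $b=\pm B^\flat$ and $n=B^\sharp$, and put $N=Y/|b|$. The scaling $(A,B)\mapsto(c^2A,c^4B)$ shows that $\sigma_p(bx)$, for $x\in\Z_p^\times$, depends only on $x$ modulo fourth powers. By Lemma \ref{lem:values}(i) and (iii), it is independent of $x$ up to $O(1/p)$, and it equals $1+O(1/p)$ when $p\nmid b$. Expanding each factor in characters, we obtain
\[
\prod_{p\le y}\sigma_p(bn)=\sum_\chi c(b,\chi)\chi(n),\qquad c(b,\chi)\ll\frac{L^{O(1)}\tau(bq)^{O(1)}}q .
\]
Here $\chi$ runs over the primitive characters of order dividing $4$ with smooth conductor $q$. There are $O(\tau(q)^2)$ of these for each $q$.

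We claim that, for every $x\le N$,
\[
\sum_{\chi\ne1}|c(b,\chi)|\,\Big|\sum_{n\le x}g_{1/z}(n)\chi(n)\Big|\ll\tau(b)^{O(1)}N\LL^{-\infty}.
\]
The conductors $q>Q$ are covered by \eqref{eq:smoothtail}. Those with $\LL^K<q\le Q$ contribute $O(\tau(b)^{O(1)}N\LL^{O(1)-K/2})$, by the Cauchy--Schwarz inequality and the large sieve. Finally, suppose that $1<q\le\LL^K$. A squarefree $n$ with $P^+(n)\le y_0$ is either at most $\sqrt N$ or has $\gg\LL^{2/3}$ prime factors. Such $n$ contribute $O(N\LL^{-\infty})$. For the other $n$, we apply the Siegel--Walfisz theorem to the largest prime factor, as in Lemma \ref{lem:typeII}. Since $K$ is arbitrary, the claim follows.

By partial summation, the nontrivial characters thus contribute negligibly to \eqref{eq:Bsum}. For the trivial character, Lemma \ref{lem:mean} and partial summation give
\[
\sum_{n\le N}g_{1/z}(n)\mathfrak I(bn)=\frac{V^{1/z}(\theta\LL)^{1/z-1}}{|b|\,\Gamma(1/z)}\int_0^Y\mathfrak I(\pm B)\,dB+O\Big(\frac{XY}{|b|}\LL^{1/|z|-3/2}L^{O(1)}\Big),
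\]
where the sign is that of $b$. Since $\sum_b|c(b,1)/b|\ll L^{O(1)}$, the total error is acceptable.

Now $c(b,1)$ is the mean of $\prod_{p\le y}\sigma_p$ over $\prod_{p\le y}b\Z_p^\times$, a set of measure $V/|b|$. For either choice of sign, \eqref{eq:smoothtail} therefore gives
\[
\sum_{|b|\le Q}\frac{V}{|b|}c(b,1)=\prod_{p\le y}(1-p^{-6})\int z^{t_p}\,d\mu_p+O(\LL^{-\infty}).
\]
We also have $\int_{-Y}^Y\mathfrak I(B)\,dB=4XY(F_\infty(z)+O(\LL^{-\infty}))$. Up to an acceptable error, \eqref{eq:Bsum} is therefore
\[
4XYF_\infty(z)\frac{(2\LL)^{z-1}(\theta\LL)^{1/z-1}}{\Gamma(z)\Gamma(1/z)}\prod_{p\le y}(1-p^{-6})\Big(1-\frac1p\Big)^{\lambda(z)}\int z^{t_p}\,d\mu_p .
\]
By \eqref{eq:localmeasure}, extending the product to all primes multiplies it by $1+O(1/y)$. Dividing by $\#\cE_\theta(X)$ proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Take $R=C+2$, so that $1/R\le r\le R$. We extract the coefficient of $z^k$ from Theorem \ref{thm:gen} by Cauchy's formula on $|z|=r$. By Lemma \ref{lem:saddle}, the main term gives $(F_\theta(r)+O(1/L))S(k)$, and the error term gives $O(\sqrt L\,\LL^{-1/(4R)}S(k))$. For the last assertion, note that $r\to1$ and that $L\lambda(r)-k\log r=-k^2/(4L)+O(k^4/L^3)$.
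\end{proof}

\end{document}
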